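\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\ee{\mathbf e}
\def\cN{\mathcal N}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Embedding properties of flows with finite dimension and finite entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which flows on compact metric spaces can be reproduced by an ordinary differential equation with a Lipschitz right-hand side in a Euclidean space. Three classical conditions are necessary: finite covering dimension, finite topological entropy, and a positive lower bound on the periods of periodic orbits. We prove that they are sufficient, and that the number of equations can be bounded in terms of the covering dimension alone. If the flow has no closed orbits then the vector field can be taken to be $C^1$; in general it cannot. For Lipschitz flows with sufficiently regular orbits on subsets of Banach spaces with finite box-counting dimension, the embedding can be chosen to have a Lipschitz inverse, whatever the thickness of the set.
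\end{abstract}

\section{Introduction}

When can a dynamical system that lives on a finite-dimensional set be written as a finite system of ordinary differential equations? For the set alone there is a well-developed theory. By the Menger--N\"obeling theorem \cite{HW}, a compact metric space embeds in a Euclidean space exactly when its covering dimension is finite. For subsets of Hilbert and Banach spaces, Ma\~n\'e \cite{Man} found linear embeddings, and H\"older bounds for their inverses, in terms of the box-counting dimension and various thickness exponents, were obtained by Foias \& Olson \cite{FO}, Hunt \& Kaloshin \cite{HK}, Robinson \cite{Rob} and Margaris \& Robinson \cite{MR}. Much of this theory was motivated by attractors of dissipative partial differential equations, where one wants to embed the dynamics together with the set, in the following sense.

\begin{definition}
Let $\ph$ be a continuous flow on a compact metric space $(X,d)$ and let $f\colon\R^N\to\R^N$. We say that $\ph$ embeds in the equation $\dot z=f(z)$ if there is a continuous injective map $G\colon X\to\R^N$ such that $t\mapsto G(\ph_tx)$ is a solution for every $x\in X$.
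\end{definition}

We call the equation Lipschitz or $C^1$ if $f$ is globally Lipschitz or $C^1$. In either case solutions are unique, and $G$ conjugates $\ph$ to the flow on a compact invariant set of the equation. By a \emph{period} of $\ph$ we mean the least period of a periodic point that is not fixed. A \emph{closed orbit} is a fixed point or a periodic orbit.

In 1994, Eden, Foias, Nicolaenko and Temam \cite{EFNT} used a linear embedding to construct an equation that contains the dynamics on an attractor, but whose solutions need not be unique. Romanov \cite{Rom} gave criteria for a Lipschitz conjugacy in the case of semilinear parabolic equations. Uniqueness was also obtained under the following strong hypotheses \cite{PRS}.

\begin{theorem}[Pinto de Moura, Robinson \& S\'anchez-Gabites, 2011]
Let $X$ be the global attractor of $\dot u=\mathcal G(u)$ in a Hilbert space. If $X-X$ has finite Assouad dimension and $\mathcal G$ is Lipschitz on $X$, then a linear map embeds the flow on $X$ in an equation with a log-Lipschitz right-hand side.
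\end{theorem}

Eden, Kalantarov and Zelik \cite{EKZ} showed that linear embeddings of the quality needed for this argument may fail to exist, even for attractors of smooth abstract parabolic equations. In discrete time, Robinson and S\'anchez-Gabites \cite{RS} realised the dynamics on a finite-dimensional attractor by a homeomorphism of a Euclidean space, and metrics that reverse the usual inequality between entropy, dimension and Lipschitz constants are known for special classes of maps (Roth \& Roth \cite{RR}). The general embedding theorems of topological dynamics, such as \cite{Lin,GJT}, have infinite-dimensional shifts as their targets.

There are three classical obstructions to embedding in a Lipschitz equation. If $f$ has Euclidean Lipschitz constant $L$ on $\R^N$, then on any compact invariant set the covering dimension is at most $N$, the topological entropy is at most $NL$ (the Kushnirenko--Bowen bound, see \cite{KH}), and every period is at least $2\pi/L$ (Yorke \cite{Y}). Our first theorem shows that there are no others. It assumes nothing about the flow beyond continuity.

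\begin{theorem}\label{T1}
A flow on a compact metric space $X$ embeds in a Lipschitz equation if and only if $\dim X<\infty$, its topological entropy is finite, and its periods are bounded away from zero.

More precisely, for every $D$ there are $N(D)$ and $C(D)$ such that if $L>0$, $\dim X\le D$, the entropy is at most $L$ and all periods are at least $1/L$, then the flow embeds in an equation on $\R^{N(D)}$ with Lipschitz constant at most $C(D)L$.
\end{theorem}

One cannot replace `Lipschitz' by `$C^1$' here (Lemma \ref{notC1}). However, closed orbits are the only reason for this.

\begin{theorem}\label{T2}
A flow without closed orbits on a compact metric space $X$ embeds in a $C^1$ equation if and only if $\dim X$ and its topological entropy are finite.
\end{theorem}

\begin{corollary}\label{Cor}
A homeomorphism of a compact metric space is conjugate to the restriction of a bi-Lipschitz homeomorphism of some $\R^N$ to a compact invariant set if and only if the dimension of the space and the entropy are finite. If it has no periodic points, the same holds with `$C^1$ diffeomorphism' in place of `bi-Lipschitz homeomorphism'.
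\end{corollary}

For example, every minimal homeomorphism of the Cantor set with finite entropy occurs as a minimal set of a $C^1$ diffeomorphism.

In the setting of \cite{MR} the proof of Theorem \ref{T1} also controls the inverse of the embedding, and no thickness exponent appears.

\begin{theorem}\label{T3}
Let $X$ be a compact subset of a Banach space with finite box-counting dimension. Let $\ph$ be a flow on $X$ whose periods are bounded away from zero, with $\|\ph_tx-\ph_ty\|\le Ce^{Ct}\|x-y\|$ for $t\ge0$. Let $0<\beta\le1$.
\begin{enumerate}
\item If the orbits are uniformly $\beta$-H\"older in time, then for every $0<\theta<\beta$ the flow embeds in a Lipschitz equation with $G^{-1}$ $\theta$-H\"older.
\item If the orbits have uniformly $\beta$-H\"older time derivatives, then the flow embeds in a Lipschitz equation with $G^{-1}$ Lipschitz.
\end{enumerate}
\end{theorem}

We make no claim about the modulus of continuity of $G$ itself. It cannot be H\"older if two distinct orbits approach each other faster than exponentially, as happens in \cite[Theorem 2.1]{EKZ}.

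In Section \ref{S2} we cover a finite-dimensional flow by very long, thin tubes with bounded overlap. In Section \ref{S3}, which is the heart of the paper, we write codes along these tubes and obtain a doubling metric in which the flow is bi-Lipschitz. Coding orbit segments along towers is the idea behind Krieger's generator theorem \cite{Kr}. The difficulty here is that each code must also describe all the earlier ones, while the number of coordinates stays bounded. In Section \ref{S4} we prove a version of Assouad's embedding theorem \cite{Ass} for flows, and deduce Theorems \ref{T1} and \ref{T3}. Finally, in Section \ref{S5} we prove Theorem \ref{T2}, by making all the codes approximately obey one linear equation.

Unless stated otherwise, $|\cdot|$ is the maximum norm. We write $\partial F(x)=\frac{d}{dt}F(\ph_tx)|_{t=0}$ and $(\kappa*F)(x)=\int\kappa(t)F(\ph_tx)\,dt$. For a pseudometric $\varrho$ and an interval $I$ we set $\varrho^I(x,y)=\sup_{t\in I}\varrho(\ph_tx,\ph_ty)$, and $\cN(Y,\varrho,\delta)$ is the least number of sets of $\varrho$-diameter at most $\delta$ that cover $Y$. Thus the entropy is $\sup_{\delta>0}\limsup_{T\to\infty}T^{-1}\log\cN(X,d^{[0,T]},\delta)$.

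\section{Covering a flow by long tubes}\label{S2}

For $z\in X$ let $O_z$ be the quotient of $\R$ by $\{t:\ph_tz=z\}$, with the quotient distance. It is a line, a circle or a point, and $\ph_\tau z$ makes sense for $\tau\in O_z$.

\begin{proposition}\label{tubes}
Suppose that $\dim X\le D$ and let $m=18(D+1)$. For every $0<\eta<1$ there are finitely many points $z_i$, continuous functions $a_i\colon X\to[0,1]$ and continuous maps $\tau_i$ from open subsets of $X$ to $O_{z_i}$, each index $i$ having one of $m$ colours, such that
\begin{enumerate}
\item $\sum_ia_i=1$, and at each point at most one $a_i$ of each colour is non-zero;
\item $|a_i(\ph_tx)-a_i(x)|\le\eta$ for all $x$ and $|t|\le1/\eta$;
\item if $a_i(x)>0$ and $|t|\le1/\eta$, then $\tau_i$ is defined at $\ph_tx$, and
\[|\tau_i(\ph_tx)-\tau_i(x)-t|\le\eta,\qquad d(\ph_tx,\ph_{\tau_i(x)+t}z_i)\le\eta.\]
\end{enumerate}
\end{proposition}

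This is a variant of the long thin covers of Bartels, L\"uck \& Reich \cite{BLR} and Kasprowski \& R\"uping \cite{KR}. We prove the form that we need by adapting the method of \cite{KR}, which is credited there to Bartels and Sauer.

We use the following facts about separable metric spaces \cite{HW}. A space of dimension at most $D$ is a union of $D+1$ zero-dimensional sets (we count the empty set as zero-dimensional). A countable union of closed zero-dimensional sets is zero-dimensional. In a zero-dimensional space, disjoint closed sets are separated by a clopen set, and every finite open cover is refined by a finite clopen partition.

Call a compact set $S\subset X$ a \emph{transversal} if $(t,y)\mapsto\ph_ty$ is injective on $[-\delta,\delta]\times S$ for some $\delta>0$, and let $S^\circ$ be the set of points of $S$ interior to $\ph_{[-\delta,\delta]}S$. If $B\subset S^\circ$ is relatively open then $\ph_IB$ is open for every open interval $I$. By the theorem on local cross-sections \cite{Wh1}, each point outside the set $\Fix$ of fixed points lies in $S^\circ$ for some arbitrarily small transversal $S$.

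\begin{lemma}\label{decomp}
$X\setminus\Fix$ is a union of $D+1$ invariant sets, each of which meets every transversal in a zero-dimensional set.
\end{lemma}

\begin{proof}
The set $Y_D=X\setminus\Fix$ has the form $\bigcup_j\ph_\R S_j$ for countably many transversals of dimension at most $D$. Given $Y_l=\bigcup_j\ph_\R S_j$ with $\dim S_j\le l$, choose in each $S_j$ a countable base whose boundaries have dimension at most $l-1$. These boundaries are transversals; let $Y_{l-1}$ be the union of the orbits through them. Then $Y_{-1}=\emptyset$, so the invariant sets $Z_l=Y_l\setminus Y_{l-1}$ cover $Y_D$, and each $S_j\cap Z_l$ is zero-dimensional.

If $S$ is a transversal and $I$ is a sufficiently short compact interval, then projection along the flow maps the compact set $S\cap\ph_IS_j$ homeomorphically into $S_j$, and preserves $Z_l$. So $S\cap Z_l$ is a countable union of relatively closed zero-dimensional sets.
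\end{proof}

\begin{lemma}\label{markers}
For every open cover $\mathcal V$ of $X$ and $W\ge1$ there are finitely many open sets $B_i$, each contained in a member of $\mathcal V$, such that every segment $\ph_{[-3W,3W]}x$ meets some $B_i$, and every segment $\ph_{[-4W,4W]}x$ meets at most $m$ of them.
\end{lemma}

\begin{proof}
Call a finite family $(B_i)$ \emph{spaced} if it refines $\mathcal V$ and the sets $B_i'=\ph_{[-W/2,W/2]}B_i$ are disjoint. A segment of length $8W$ meets at most nine members of such a family. A spaced family of relatively closed subsets of an invariant set $Z$ can be enlarged to a spaced family of open subsets of $X$. Indeed, the $B_i'$ are disjoint and closed in $Z$, so they have disjoint open neighbourhoods $U_i$ in $X$, and we intersect $\{x:\ph_{[-W/2,W/2]}x\subset U_i\}$ with a member of $\mathcal V$ containing $B_i$.

Write $\Fix$ as a union of $D+1$ zero-dimensional sets, partition each into small relatively clopen sets, and enlarge these. We obtain $D+1$ spaced open families that cover $\Fix$. The remainder $K$ of $X$ is compact, so $K\subset\bigcup_i\ph_{[-1,1]}C_i$ for finitely many compact sets $C_i\subset S_i^\circ$, where the transversals $S_i$ refine $\mathcal V$.

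Let $Z$ be one of the sets in Lemma \ref{decomp}. We choose in turn sets $B_i\subset S_i^\circ\cap Z$ that are clopen in $S_i\cap Z$. Given the earlier ones, the sets
\[C_i\setminus\bigcup_{l<i}\ph_{(-2W,2W)}B_l\qquad\text{and}\qquad(S_i\setminus S_i^\circ)\cup\bigcup_{l<i}\ph_{[-W,W]}B_l\]
meet $S_i\cap Z$ in disjoint relatively closed sets, and we let $B_i$ contain the first of these and miss the second. The resulting family is spaced, and $K\cap Z\subset\bigcup_i\ph_{[-3W,3W]}B_i$. Enlarging it, for each $Z$, gives $D+1$ further spaced open families, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tubes}]
Let $W=2/\eta^2$, and choose $\eta'<\eta/2$ such that $d(y,\ph_ty)\le\eta/2$ for all $y$ and $|t|\le\eta'$. For $z\in X$, the map $\ph_tz\mapsto t\in O_z$ is continuous on the compact set $\ph_{[-5W,5W]}z$, so it extends to a continuous map $\tau_z$ on an open neighbourhood. Choose an open set $V_z\ni z$ such that for $v\in V_z$ and $|t|\le5W$ the point $\ph_tv$ is in this neighbourhood, $|\tau_z(\ph_tv)-t|<\eta'$ and $d(\ph_tv,\ph_tz)<\eta'$. The conclusions of part 3 then hold for $z$ and $\tau_z$ at every $x\in\ph_{[-4W,4W]}V_z$.

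Apply Lemma \ref{markers} to $\{V_z\}$. By compactness there are continuous $b_i\colon X\to[0,1]$, supported in $B_i$, such that some $b_i$ attains the value $1$ on each segment $\ph_{[-3W,3W]}x$. Put
\[\hat b_i(x)=\max_t\ \min\{1,(4-|t|/W)_+\}\,b_i(\ph_tx).\]
These functions are $1/W$-Lipschitz along orbits, their maximum is $1$, and at most $m$ are non-zero at any point. For each set $I$ of indices with $1\le|I|\le m$ let
\[a_I=\Big(\min_{i\in I}\hat b_i-\max_{i\notin I}\hat b_i\Big)_+,\]
where an empty maximum is $0$, and give $I$ the colour $|I|$. Arranging the $\hat b_i(x)$ in decreasing order gives part 1, and part 2 follows from the choice of $W$. For part 3, assign to $I$ any $z$ and $\tau_z$ such that $B_i\subset V_z$ for some $i\in I$.
\end{proof}

\section{A doubling metric adapted to the flow}\label{S3}

Set $n_k=2^k$, $q_k=e^{-n_k}$ and $r_k=q_k^4$. In this section we assume that $\dim X\le D$, that all periods are at least $2$, and that there are an integer $H\ge50$ and a non-increasing positive sequence $\delta_k\to0$ such that, for all large $k$,
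\begin{equation}\label{hyp}
\begin{aligned}
\log\cN(X,d^{[0,T]},\delta_k)&\le H(T+n_k)&&\text{for }T\ge0,\\
d(x,\ph_tx)&\le\delta_k&&\text{for }x\in X,\ |t|\le q_k^H.
\end{aligned}
\end{equation}
If the entropy is at most $1$ then \eqref{hyp} holds with $H=50$: any fixed $\delta>0$ satisfies both inequalities for all large $k$, so it is enough to let $\delta_k$ decrease slowly.

\begin{proposition}\label{metric}
There is a metric $\rho$ on $X$, inducing its topology, of diameter less than $1/20$ and with doubling constant bounded in terms of $D$ and $H$, such that
\begin{equation}\label{adapted}
\begin{aligned}
\rho(\ph_tx,\ph_ty)&\le L\rho(x,y)&&\text{for }|t|\le1,\\
\sigma(x):=\max_{|s|\le1}\rho(x,\ph_sx)&\le L\rho(x,\ph_tx)&&\text{for }\tfrac14\le t\le\tfrac12,
\end{aligned}
\end{equation}
where $L\ge2$ is an absolute constant. For large $k$, $\rho(x,y)\le r_k^2$ implies that $d(x,y)\le6n_k\delta_k$.
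\end{proposition}

We fix numbers $1\le S_k\le n_k$ with
\begin{equation}\label{slack}
\sum_k1/S_k<\infty\qquad\text{and}\qquad\liminf_{k\to\infty}S_k\delta_k=0.
\end{equation}
For example, choose $k_1<k_2<\cdots$ with $\delta_{k_j}\le4^{-j}$, put $S_{k_j}=2^j$, and put $S_k=n_k$ for the other $k$.

\subsection{Sparse partitions and model signals}

We first need a partition in which small sets meet few cells. We use the exponential shifts of Miller, Peng \& Xu \cite{MPX}; Filtser \cite{Fil} applied them for the same purpose.

\begin{lemma}\label{partition}
Let $\varrho$ be a pseudometric with $\cN(X,\varrho,1)=P<\infty$, and let $S\ge1$. Then $X$ has a partition into at most $P$ cells of diameter at most $4S$, such that each set of diameter at most $3$ meets at most $j=\lceil(3P)^{8/S}\log3P\rceil$ cells.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_P$ be $1$-dense, and let $\xi_i$ be independent exponential random variables of rate $b=S^{-1}\log3P$. Assign $x$ to the first $i$ that maximises $\xi_i-\varrho(x,x_i)$. With probability at least $2/3$ all $\xi_i\le S$, and then cell $i$ lies within $S+1$ of $x_i$.

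A set of diameter at most $3$ lies within $4$ of some $x_l$. If it meets cell $i$, then $Y_i=\xi_i-\varrho(x_l,x_i)$ is within $8$ of the largest of $Y_1,\dots,Y_P$. Assume that $j<P$, and condition on the $(j+1)$st largest value and on the set of indices of the $j$ larger ones. By lack of memory, each of the latter exceeds the former by more than $8$ with probability at least $e^{-8b}$, independently. So more than $j$ values are within $8$ of the maximum with probability at most $(1-e^{-8b})^j\le1/(3P)$. Now sum over $l$.
\end{proof}

We will repeatedly use the following observation. Suppose that $w,w'\ge0$, $|y|,|y'|\le2$ and $\Delta=|w(1,y)-w'(1,y')|$. Then
\begin{equation}\label{cone}
w|y-y'|\le3\Delta\qquad\text{and}\qquad|wF(y)-w'F(y')|\le4C\Delta
\end{equation}
for any map $F$ that is bounded by $C$ and $C$-Lipschitz.

Write $\ee(\theta)=e^{2\pi i\theta}$, $n=n_k$, $q=q_k$, and $\Omega_\nu=q^{-\nu}$ for $-1\le\nu\le H+1$. Given an integer $M$, an \emph{atom} of level $k$ is a function of $t\in[-1,1]$ of one of the following three kinds, where $0\le a\le1$ and $p\in[0,1]^M$:
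\begin{itemize}
\item a \emph{pulse} of \emph{age} $\tau\in[-25n,25n]$,
\[a\sech(\tau+t)\Big(1,\ \frac{\tau+t}{25n},\ p,\ \tanh(\tau+t),\ \big(\ee(\Omega_\nu(\tau+t))\big)_\nu\Big);\]
\item a \emph{rotation} $a\big(1,\,p,\,(\xi_\nu)_\nu,\,(\ee(\theta_\nu+(\Omega_\nu+\xi_\nu)t))_\nu\big)$, with $\theta_\nu\in\R$ and $0\le\xi_\nu\le\frac12$;
\item a \emph{constant} $a(1,p)$.
\end{itemize}
We call $p$ the \emph{code} and the first coordinate the \emph{weight}.

\begin{lemma}\label{atoms}
There is an absolute constant $C_0\ge1$ such that atoms $A,A'$ of the same kind and level satisfy, for $|t|\le1$ and $\frac14\le t'\le\frac12$,
\[|A(t)-A'(t)|\le C_0|A(0)-A'(0)|,\qquad|A(t)-A(0)|\le C_0|A(t')-A(0)|.\]
\end{lemma}

\begin{proof}
If $u=\tanh\tau$, then
\[\sech(\tau+t)=\frac{\sech\tau}{\cosh t+u\sinh t},\qquad\tanh(\tau+t)=\frac{u+\tanh t}{1+u\tanh t}.\]
Multiplication by $\ee(\Omega_\nu t)$ is an isometry. So if $A(0)=w(1,y)$ then $A(t)=wF_t(y)$, where $F_t$ is bounded and Lipschitz with absolute constants. The first inequality follows from \eqref{cone}. The second is trivial for constants. For the other kinds, the coordinate with $\nu=0$ turns through an angle in $[\pi/2,3\pi/2]$ in time $t'$, so $|A(t')-A(0)|\ge w$.
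\end{proof}

\subsection{A sequence of finite-dimensional codes}

Let $E$ be the product of $52$ spaces, called \emph{slots}: fifty for pulses, indexed modulo $50$, one for a rotation and one for a constant. With $m$ as in Proposition \ref{tubes}, the space $E^m$ has $52m$ slots. Let $\cC\subset E^m$ be the compact convex set on which, in every slot, the first coordinate lies in $[0,1]$ and bounds the moduli of the others.

\begin{proposition}\label{levels}
There are $M=M(D,H)$, an arbitrarily large $k_0$, and continuous maps $\Phi_k\colon X\to\cC$ for $k\ge k_0$, with the following properties. Call $x$ and $y$ \emph{$k$-close} if $d(x,y)\le6S_k\delta_k$ and
\[|\Phi_j(\ph_tx)-\Phi_j(\ph_ty)|\le q_k^{20}\qquad\text{for }k_0\le j<k,\ |t|\le50n_k.\]
\begin{enumerate}
\item For each $x$ there is a function $A_{k,x}$, each of whose slots is an atom of level $k$ of the appropriate kind, such that $|\Phi_k(\ph_tx)-A_{k,x}(t)|\le q_k^{24}$ for $|t|\le1$.
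\item If $|\Phi_k(x)-\Phi_k(y)|\le r_k$, then $x$ and $y$ are $k$-close.
\item If there are no closed orbits, then the non-zero slots of $A_{k,x}$ are pulses with codes in $q_k\Z^M$, and one of them has $a\ge1/m$ and $|\tau|\le n_k/2$. If non-zero pulses of $A_{k,x}$ and $A_{k,y}$ have the same code and ages $\tau_x,\tau_y$, then $\ph_{\tau_y-\tau_x}x$ and $y$ are $k$-close.
\end{enumerate}
\end{proposition}

Each time we add a new map we will also round off all the earlier ones. The rounding lets us bound the number of possible trajectories at the next, much finer, precision, although we know nothing about the number of tubes or their widths.

\begin{proof}
Put $C_1=600+9mH$, $C_2=801H+C_1+200$ and $M=C_2+2H$. We construct continuous maps $g_k\colon X\to\cC^{k-k_0}$ and numbers $0\le\alpha_k\le1$ such that, with $n=n_k$, $q=q_k$ and $d_k(x,y)=|g_k(x)-g_k(y)|$,
\begin{itemize}
\item[(I)] $d_k(x,\ph_tx)\le q^{22}$ for $|t|\le q^H$;
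\item[(II)] if $T\ge0$ and $Y\subset X$ has $d^{[-300n,T+300n]}$-diameter at most $\delta_k$, then
\[\log\cN(Y,d_k^{[0,T]},q^{22})\le C_1n+\alpha_kT.\]
\end{itemize}
We start with the trivial map $g_{k_0}$ and $\alpha_{k_0}=0$. Inequalities between powers of $q$ below hold once $k_0$ is large in terms of $D$ and $H$. Suppose that $g_k$ has been constructed.

\medskip\noindent\emph{Step 1: cells and codes.}
Let $\varrho=\max\{d/\delta_k,d_k/q^{22}\}$ and $\varrho_*=\varrho^{[-100n,100n]}$. By \eqref{hyp}, (I) and (II),
\begin{equation}\label{shift}
\varrho_*(x,\ph_tx)\le1\quad\text{for }|t|\le q^H,
\end{equation}
and $\cN(X,\varrho_*,1)\le q^{-C_2}$. Lemma \ref{partition} gives at most $q^{-C_2}$ cells of $\varrho_*$-diameter at most $4S_k$, such that a set of $\varrho_*$-diameter at most $3$ meets at most $e^{\beta_kn}$ of them. Here $\beta_k=C(1/S_k+k/n_k)$, with $C$ depending only on $C_2$. By \eqref{slack} we may assume that $k_0$ was chosen so that
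\begin{equation}\label{summable}
\sum_{k\ge k_0}\big(9mH/n_k+60m\beta_k\big)\le1.
\end{equation}
Choose a point $x_c$ in each cell $c$, and let $\bar g_c(t)$ be the mean of $g_k(\ph_sx_c)$ over $t\le s\le t+q^H$.

For $2\le\ell<50n$ let $K(\ell)=(\lceil\Omega_\nu\ell\rceil)_\nu$. Each entry is monotone in $\ell$, so there are fewer than $q^{-2H}$ such vectors. We can therefore choose distinct codes $p(c)$ and $p(c,K)$ in $q\Z^M\cap[0,1]^M$ for all cells $c$ and all these vectors $K$.

\medskip\noindent\emph{Step 2: the signals of an orbit.}
For $z\in X$ we define a spacing $\ell$ and a function $B_z\colon\R\to E$. We call the points $\ph_{j\ell}z$, $j\in\Z$, the \emph{samples}, and write $c_j$ for their cells. Slots that are not mentioned are zero. There are three types of orbit.
\begin{itemize}
\item \emph{Long:} the orbit is not closed, and $\ell=n$; or it has period $P\ge50n$, and $\ell=P/(50\lfloor P/50n\rfloor)\in[n,2n]$. When $\tau=t-j\ell$ satisfies $|\tau|\le25n$, the pulse slot $j\bmod50$ of $B_z(t)$ is
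\[(\sech\tau-\sech25n)\Big(1,\frac{\tau}{25n},p(c_j),\tanh\tau,(\ee(\Omega_\nu\tau))_\nu\Big).\]
\item \emph{Short:} the period is $\ell\in[2,50n)$. With $K=K(\ell)$, the rotation slot is
\[\big(1,\,p(c_0,K),\,(K_\nu/\ell-\Omega_\nu)_\nu,\,(\ee(K_\nu t/\ell))_\nu\big).\]
\item \emph{Fixed:} we take $\ell=n$, and the constant slot is $(1,p(c_0))$.
\end{itemize}
We also define a rounded version of $t\mapsto g_k(\ph_tz)$, namely $\gamma_z(t)=\bar g_{c_0}(0)$ if $z$ is fixed, and otherwise
\[\gamma_z(t)=\sum_j\big(1-|t-j\ell|/\ell\big)_+\,\bar g_{c_j}(t-j\ell).\]
Both $B_z$ and $\gamma_z$ descend to $O_z$ and are $q^{-H-2}$-Lipschitz. Moreover,
\begin{equation}\label{round}
|\gamma_z(t)-g_k(\ph_tz)|\le(4S_k+1)q^{22}.
\end{equation}

\medskip\noindent\emph{Step 3: the next map.}
Apply Proposition \ref{tubes} with $\eta\le q^{H+53}$ so small that $d(x,y)\le\eta$ implies $\varrho(x,y)\le1/2$. Let $\Gamma_i=(\gamma_{z_i},B_{z_i})$, where $B_{z_i}$ is placed in the factor of $E^m$ given by the colour of $i$, and set
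\[g_{k+1}(x)=\sum_ia_i(x)\Gamma_i(\tau_i(x)).\]
This map is continuous, and takes values in $\cC^{k+1-k_0}$ by convexity. For $|t|\le1/\eta$,
\begin{equation}\label{frozen}
\Big|g_{k+1}(\ph_tx)-\sum_ia_i(x)\Gamma_i(\tau_i(x)+t)\Big|\le(2m+q^{-H-2})\eta\le q^{50}.
\end{equation}
Since $q_{k+1}=q^2$ and $q^{50}+q^{-H-2}q^{2H}\le q^{44}$, property (I) holds for $g_{k+1}$. By \eqref{round}, the first $k-k_0$ components of $g_{k+1}$ differ from $g_k$ by at most $(4S_k+2)q^{22}\le q^{21}$.

\medskip\noindent\emph{Step 4: counting trajectories.}
Let $Y$ have $d^{[-600n,T+600n]}$-diameter at most $\delta_{k+1}\le\delta_k$. Applying (II) to $\ph_{-300n}Y$, we split $Y$ into at most $\exp((C_1+600)n+\alpha_kT)$ sets of $\varrho^{[-300n,T+300n]}$-diameter at most $1$. Fix one of them, $Y'$. Divide $[0,T]$ into at most $1+T/n^2$ intervals of length at most $n^2$, and let $I$ be one of these, with left endpoint $t_0$.

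For $x\in Y'$, formula \eqref{frozen} at $\ph_{t_0}x$ approximates $g_{k+1}(\ph_tx)$ on $I$ by a sum with at most one term of each colour. Such a term has an amplitude $a=a_i(\ph_{t_0}x)$, and after renumbering its samples occur at the times $t_0+v+j\ell$, where $0\le v<\ell$ (take $v=0$ for a fixed point). For each colour we first record whether there is a term, its type, the vector $K$ if it is short, the slot used by the sample at $t_0+v$ if it is long, and the numbers $a,v,\ell$ to within $q^{2H}$. There are at most $q^{-8H}$ possibilities.

Given this first record, we record the cells of the relevant samples. For a short or fixed orbit only $j=0$ is needed. For a long orbit we need only those $j$ whose times can lie within $25n$ of $I$, and there are at most $|I|/n+60$ of them. Fix such a $j$, and let $x$ range over the points of $Y'$ with the given first record. The time $t$ of the sample varies by at most $q^H$, and the sample is within $\varrho_*$-distance $1/2$ of $\ph_tx$. By \eqref{shift} and the choice of $Y'$, all these samples lie in a set of $\varrho_*$-diameter at most $3$. So there are at most $e^{\beta_kn}$ possibilities for the cell.

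When the discrete data are fixed, the formulas of Step 2 are Lipschitz in $(a,v,\ell)$ with constant at most $q^{-H-3}$, uniformly on $I$. Two points with the same records are therefore at $d_{k+1}^I$-distance at most $mq^{H-3}+2q^{50}\le q^{44}$. Hence $\log\cN(Y,d_{k+1}^{[0,T]},q^{44})$ is at most
\begin{multline*}
(C_1+600)n+\alpha_kT+m\sum_I\big(8Hn+(|I|+60n)\beta_k\big)\\
\le2C_1n+\big(\alpha_k+9mH/n+m\beta_k\big)T.
\end{multline*}
This is (II) with $\alpha_{k+1}=\alpha_k+9mH/n+m\beta_k$, which is at most $1$ by \eqref{summable}. The induction is complete.

\medskip\noindent\emph{Step 5: the limit.}
By Step 3 each component of $g_k$ converges uniformly as $k\to\infty$. Call the limits $\Phi_{k_0},\Phi_{k_0+1},\dots$. Then
\begin{equation}\label{limit}
|(\Phi_j)_{k_0\le j<k}-g_k|\le2q_k^{21}.
\end{equation}
In particular, $\Phi_k$ is within $2q^{42}$ of the last component of $g_{k+1}$. Define $A_{k,x}$ by taking the last component of the sum in \eqref{frozen} and making the following change in each pulse slot. If a sample of $z_i$ using that slot has $|\tau_i(x)-j\ell|\le25n$, use the exact pulse with this age, amplitude $a_i(x)$ and code $p(c_j)$; otherwise use zero. The change is $O(q^{25})$ for $|t|\le1$, so part 1 follows.

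Suppose that two points are within $\varrho_*$-distance $1/2$ of $\ph_\tau z$ and $\ph_{\tau'}z'$, where $z$ and $z'$ lie in the same cell, $|\tau|\le25n$ and $|\tau-\tau'|\le q^H$. Then their $\varrho^{[-50n,50n]}$-distance is at most $4S_k+2\le6S_k$, so they are $k$-close by \eqref{limit}. This gives the last assertion of part 3, and the rest of part 3 is clear from Step 2.

Under the hypothesis of part 2 we have $|A_{k,x}(0)-A_{k,y}(0)|\le2q^4$. Some $a_i(x)$ is at least $1/m$, so some slot of $A_{k,x}(0)$ has weight at least $q/m$. The same slot of $A_{k,y}(0)$ is then non-zero, and by \eqref{cone} the two vectors differ by at most $q^2$ after division by their weights. So the codes, and hence the cells, are equal. For constants this finishes the proof.

For the other kinds we use an elementary fact, proved by induction on $\nu$: if $0<\omega_{\nu+1}\le2\omega_\nu/q$, $|\omega_{-1}u|\le1/2$ and $|\ee(\omega_\nu u)-1|\le q^2$ for all $\nu$, then $|\omega_\nu u|\le q^2/4$ for all $\nu$. For pulses, taking $\omega_\nu=\Omega_\nu$ shows that the ages differ by at most $q^H$. For rotations, write the positions on the two periodic orbits as $\theta\ell$ and $\theta'\ell'$, with $|\theta|\le1/2$ and $|\theta-\theta'|\le1/2$. The vectors $K$ agree, so $|\ell-\ell'|\le q^{H+1}$. Since $K_{-1}=1$, taking $\omega_\nu=K_\nu$ gives $\ell'|\theta-\theta'|\le q^{H+3}$. Thus $|\theta\ell-\theta'\ell'|\le q^H$. In both cases the previous observation shows that $x$ and $y$ are $k$-close.
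\end{proof}

\begin{proof}[Proof of Proposition \ref{metric}]
Set
\[\rho(x,y)=\sup_{k\ge k_0}r_k|\Phi_k(x)-\Phi_k(y)|.\]
This is a continuous pseudometric of diameter at most $2r_{k_0}<1/20$. If $\rho(x,y)\le r_k^2$ then $x$ and $y$ are $k$-close. This proves the last assertion and, with \eqref{slack}, shows that $\rho$ is a metric. By compactness it induces the topology of $X$.

Consider a ball of radius $R$. If $R\le r_{k_0+1}$, choose $k$ with $r_{k+2}<R\le r_{k+1}=r_k^2$; otherwise put $k=k_0$. On this ball the maps $\Phi_j$ with $j<k$ vary by at most $2r_k^5\le R/2$, and the maps $r_j\Phi_j$ with $j\ge k+3$ vary by at most $2r_k^8\le R/2$. The three remaining maps take values in a space of dimension bounded in terms of $D$ and $H$. So the ball is covered by a bounded number of sets of diameter at most $R/2$.

By Lemma \ref{atoms} and part 1 of Proposition \ref{levels}, for $|t|\le1$ and $\frac14\le t'\le\frac12$,
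\begin{align}
|\Phi_j(\ph_tx)-\Phi_j(\ph_ty)|&\le C_0|\Phi_j(x)-\Phi_j(y)|+r_j^5,\label{l1}\\
|\Phi_j(\ph_tx)-\Phi_j(x)|&\le C_0|\Phi_j(\ph_{t'}x)-\Phi_j(x)|+r_j^5.\label{l2}
\end{align}
Given $x\ne y$, let $k$ be the first level with $|\Phi_k(x)-\Phi_k(y)|>r_k$, which exists by \eqref{slack}. Then $\rho(x,y)\ge r_k^2\ge r_{k-1}^5$. We use $(k-1)$-closeness for the levels $j\le k-2$, if there are any, and \eqref{l1} for the others. This gives
\[\rho(\ph_tx,\ph_ty)\le C_0\rho(x,y)+r_k^2\le(C_0+1)\rho(x,y).\]
If $\ph_tx\ne x$, define $k$ in the same way for this pair. Then \eqref{l2} at level $k$ gives $r_k^2\le2C_0\rho(x,\ph_{t'}x)$, and splitting the levels as before gives
\[\rho(x,\ph_tx)\le C_0\rho(x,\ph_{t'}x)+r_k^2\le3C_0\rho(x,\ph_{t'}x).\qedhere\]
\end{proof}

\section{Embedding flows in Lipschitz equations}\label{S4}

\subsection{An Assouad theorem for flows}

Assouad's theorem \cite{Ass} would embed $(X,\rho^{1/2})$ in a Euclidean space, but the images of non-constant orbits would not be differentiable. We follow his construction while taking the square root only across the orbits.

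\begin{proposition}\label{assouad}
Let $\ph$ be a flow on a compact doubling space $(X,\rho)$ of diameter less than $1/20$ that satisfies \eqref{adapted}, and put
\[\Delta(x,y)=\min_{|s|\le1}\big(\rho(\ph_sx,y)^{1/2}+|s|\sigma(x)^{1/2}\big).\]
There is a map $G\colon X\to\R^N$, with $G$ and $\partial G$ continuous, such that
\[|G(x)-G(y)|\ge C^{-1}\Delta(x,y)\qquad\text{and}\qquad|\partial G(x)-\partial G(y)|\le C\Delta(x,y).\]
Here $N$ and $C$ depend only on $L$ and the doubling constant.
\end{proposition}

All constants in this subsection have the same dependence. From \eqref{adapted}, $\sigma$ is $(L+1)$-Lipschitz and $\sigma(\ph_tx)\le L\sigma(x)$ for $|t|\le1$. Also
\begin{equation}\label{speed}
\rho(\ph_tx,\ph_{t'}x)\ge L^{-2}|t-t'|\sigma(x)\qquad\text{if }|t|,|t'|,|t-t'|\le\tfrac12.
\end{equation}
To see this, take an integer $l$ with $l|t-t'|\in[\frac14,\frac12]$ and divide the segment from $x$ to $\ph_{l|t-t'|}x$ into $l$ equal steps. This gives $\sigma(x)\le L^2l\rho(\ph_tx,\ph_{t'}x)$.

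For $r>0$, consider chains made of jumps from $u$ to $v$, which cost $\rho(u,v)/r$, and slides from $u$ to $\ph_tu$, which cost $|t|$. Let $\rho_r(x,y)$ be the minimum of $1$ and the infimal cost of a chain from $x$ to $y$. Then $\rho_r\le2\rho_{2r}$. If the slides of such a chain cost $\alpha\le1$ and its jumps cost $\beta$, then moving all the slides to the beginning shows that
\begin{equation}\label{chain}
\rho(\ph_sx,y)\le L\beta r\qquad\text{for some }|s|\le\alpha.
\end{equation}
Fix a smooth $\kappa\ge0$ of integral $1$ supported in $[-\frac1{100},\frac1{100}]$. We first treat a single scale.

\begin{lemma}\label{onescale}
There is an $N_1$ such that for each $r>0$ there is a map $F_r^0\colon X\to[0,1]^{N_1}$, $1$-Lipschitz for $\rho_r$, for which $F_r=\kappa*F_r^0$ satisfies
\begin{enumerate}
\item $|F_r(x)-F_r(y)|\ge\frac1{50}$ if $\frac1{20}\le\rho_r(x,y)\le\frac1{10}$;
\item $|F_r(\ph_sx)-F_r(x)|\ge|s|/2$ if $|s|\le\frac1{10}$ and $\sigma(x)\ge L^3r$.
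\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps\le1/200$ with $\eps\|\kappa'\|_{L^1}\le1/2$, and take a maximal $\eps$-separated set for $\rho_r$. By \eqref{chain}, a point within $\rho_r$-distance $1/2$ of $x$ has the form $\ph_sy$ with $|s|\le1$ and $\rho(x,y)\le L^2r$. Since $\rho$ is doubling, only boundedly many points of our set are of this form. We can therefore split it into a bounded number $N_1$ of classes, within which distances exceed $1/2$. Let the coordinates of $F_r^0$ be the $\rho_r$-distances to these classes (or $1$ for an empty class).

For any $u\in X$, the coordinate given by the class of a nearest point is within $\eps$ of $\rho_r(u,\cdot)$ on the ball of radius $1/4$ about $u$. Since $|F_r-F_r^0|\le1/100$, taking $u=x$ gives part 1. If $\sigma(x)\ge L^3r$, then \eqref{speed} and \eqref{chain} give $\rho_r(\ph_tx,\ph_{t'}x)=|t-t'|$ for $|t|,|t'|\le1/8$. Taking $u=\ph_{-1/8}x$, one coordinate of $F_r^0(\ph_tx)$ is within $\eps$ of $t+1/8$ for $|t|\le1/8$. After convolution its derivative is at least $1/2$ for $|t|\le1/10$.
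\end{proof}

\begin{proof}[Proof of Proposition \ref{assouad}]
Let $\chi\colon\R\to[0,1]$ be a $1$-Lipschitz function equal to $1$ on $[L^2,2L^4]$ and to $0$ outside $[1,3L^4]$, and put $\hat F_r=\kappa*(\chi(\sigma/r)F_r^0)$. With $v_0,\dots,v_{J-1}$ the standard basis of $\R^J$, define
\[G=\sum_{j\ge0}2^{-j/2}\,(F_{2^{-j}},\hat F_{2^{-j}})\otimes v_{j\bmod J}.\]
The integer $J$ is chosen at the end, and until then constants do not depend on it.

Each $F\in\{F_r,\hat F_r\}$ is the convolution of $\kappa$ with a bounded map that is $C/r$-Lipschitz for $\rho$. Since $\kappa'$ and $\kappa''$ have integral zero, $|\partial F|+|\partial^2F|\le C\min\{1,\sigma/r\}$. So for $i=0,1$ and $|s|\le1$,
\begin{equation}\label{upper}
|\partial^iF(x)-\partial^iF(y)|\le C\min\{1,\rho(\ph_sx,y)/r\}+C|s|\min\{1,\sigma(x)/r\}.
\end{equation}
Summing over the scales gives the upper bound for $\partial G$.

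For the lower bound, let $x\ne y$ and $\sigma=\sigma(x)$. Let $r$ be the largest of the numbers $2^{-j}$ with $\rho_{2^{-j}}(x,y)\ge1/20$, or $r=0$ if there is none. If $r>0$ then $r<1$ and $\rho_r(x,y)<1/10$. In both cases \eqref{chain} gives an $s$ with $|s|\le1/10$ and $\rho(\ph_sx,y)\le Lr$. It suffices to bound $r^{1/2}+|s|\sigma^{1/2}$ by a multiple of $g=|G(x)-G(y)|$.

If $r>0$, we apply part 1 of Lemma \ref{onescale} to $F_r$, and \eqref{upper} to the other scales that share its coordinates. This gives
\begin{equation}\label{across}
g\ge\big(\tfrac1{50}-C2^{-J/2}\big)r^{1/2}-C|s|\min\{\sigma^{1/2},2^{-J/2}\sigma r^{-1/2}\}.
\end{equation}

Suppose first that $r\le\theta\sigma$, where $\theta>0$ is a small constant. Then $\sigma>0$, and $\sigma(y)$ is within a factor $2L$ of $\sigma$. So the scales at which $\hat F$ is non-zero at $x$ or $y$ are all comparable with $\sigma$, and they use different coordinates if $J$ is large. Take the dyadic $R$ with $L^3\le\sigma/R<2L^3$. Then $\hat F_R=F_R$ at $x$ and $\ph_sx$, so part 2 of the lemma gives
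\[g\ge R^{1/2}\big(|s|/2-Cr/R\big)\ge C^{-1}|s|\sigma^{1/2}-C\theta^{1/2}r^{1/2}.\]
Together with \eqref{across}, this gives the required bound once $\theta$ is fixed small enough, for all large $J$.

If $r>\theta\sigma$, then the last term in \eqref{across} is at most $C\theta^{-1}2^{-J/2}r^{1/2}$. Choosing $J$ large gives $g\ge r^{1/2}/100$, and $|s|\sigma^{1/2}\le\theta^{-1/2}r^{1/2}$.
\end{proof}

\subsection{The embedding theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Necessity was recalled in the Introduction. For sufficiency, replace $\ph_t$ by $\ph_{t/(2L)}$, where $L$ is as in the theorem. The entropy is now at most $1$ and the periods are at least $2$, so \eqref{hyp} holds with $H=50$. Apply Propositions \ref{metric} and \ref{assouad}. Since $\Delta(x,y)=0$ only if $x=y$, the map $G$ is injective, and $f=\partial G\circ G^{-1}$ is Lipschitz on $G(X)$. Both $N$ and the Lipschitz constant are bounded in terms of $D$. Extend each coordinate of $f$ to a Lipschitz function on $\R^N$, and undo the change of time.
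\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Rescale time so that the periods are at least $2$, and let $d$ be the norm distance. In case 2 the orbits are uniformly Lipschitz in time, because $X$ is bounded. Given $R\ge1$, put $\delta_k=q_k^{16R+1}$. We have
\[\cN(X,d^{[0,T]},\delta)\le\cN(X,d,C^{-1}e^{-CT}\delta),\]
and the box-counting dimension is finite, so \eqref{hyp} holds for some large $H$. Construct $\rho$, $G$ and $f$ as before. If $k$ is large and $r_{k+1}^2<\rho(x,y)\le r_k^2$, then $d(x,y)\le6n_k\delta_k\le q_k^{16R}\le\rho(x,y)^R$. Thus $d\le C\rho^R$, and
\[\|x-y\|\le C\rho(\ph_sx,y)^R+\|x-\ph_sx\|\qquad\text{for }|s|\le1.\]
In case 1 the last term is at most $C\min\{|s|^\beta,\sigma(x)^R\}$, and hence at most $C(|s|\sigma(x)^{1/2})^\theta$ if $R(1-\theta/\beta)\ge1/2$. So $\|x-y\|\le C\Delta(x,y)^\theta$.

In case 2, comparison with a difference quotient shows that the speed of the orbit of $x$ on $[-1,1]$ is at most $C(\sigma(x)^R/h+h^\beta)$ for every $0<h\le1$. It is therefore at most $C\sigma(x)^{R\beta/(1+\beta)}$. For large $R$ we obtain $\|x-y\|\le C\Delta(x,y)$.
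\end{proof}

\section{Embedding flows in $C^1$ equations}\label{S5}

We first show that closed orbits do obstruct differentiability.

\begin{lemma}\label{notC1}
Let $X\subset\R^2$ consist of the origin and the circles of radius $1/i$ about it, rotating uniformly with periods $P_i$ that are dense in $[1,2]$. This flow satisfies the conditions of Theorem \ref{T1}, but embeds in no $C^1$ equation.
\end{lemma}

\begin{proof}
The dimension is $1$, and the entropy is $0$ by the variational principle. Suppose that the flow embeds in a $C^1$ equation, with periodic solutions $z_i$ shrinking to an equilibrium $z_0$. The function $\dot z_i/\max|\dot z_i|$ solves $\dot y=Df(z_i(t))y$, has period $P_i$ and has mean zero. Passing to limits, for every $P\in[1,2]$ the equation $\dot y=Df(z_0)y$ has a non-zero $P$-periodic solution of mean zero. So a non-zero integer multiple of $2\pi\sqrt{-1}/P$ is an eigenvalue of $Df(z_0)$, which is possible for only countably many $P$.
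\end{proof}

For the rest of this section the flow has no closed orbits, $\dim X\le D$, and time is scaled so that the entropy is at most $1$. We use the maps $\Phi_k$ of Proposition \ref{levels}.

In a $C^1$ equation, small differences of solutions nearly obey the linearised equation. Our pulses first grow and then decay exponentially, so we need a linear equation over $X$ in which an arbitrarily small perturbation can turn growth into decay along every orbit. We use a Schr\"odinger equation whose exponent remains positive at the bottom of its spectrum. Such equations go back to the almost periodic examples of Millionshchikov \cite{Mil}, and the idea of exchanging expanding and contracting directions by a small perturbation is due to Ma\~n\'e and Bochi \cite{Bo}.

\subsection{A linear equation over the flow}

For a continuous $V\colon X\to\R$ let
\[Q_x(\psi)=\int_\R\big(\psi'(t)^2+V(\ph_tx)\psi(t)^2\big)\,dt.\]
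Let $\cE_L(V,x)$ be the infimum of $Q_x$ over $\psi\in H_0^1(-L,L)$ with $\|\psi\|_{L^2}=1$. This is continuous in $x$, and as $L\to\infty$ it decreases to a limit $\cE(V,x)$ that is constant on orbits. We have
\begin{equation}\label{IMS}
\inf_x\cE(V,x)\ge\inf_x\cE_L(V,x)-3/L^2.
\end{equation}
Indeed, if $\zeta$ is the normalised first Dirichlet eigenfunction of $(-L,L)$, then $\int Q_x(\psi\,\zeta(\cdot-t))\,dt=Q_x(\psi)+\|\zeta'\|_{L^2}^2\|\psi\|_{L^2}^2$.

We recall some standard facts about Weyl solutions (see \cite{Jo}). Suppose that $|V|\le3$ and $\cE(V,\cdot)\ge\eps$, where $0<\eps\le1$. Then $Q_x(\psi)\ge\eps\|\psi\|_{H^1}^2/5$, and the equation $\psi''=V(\ph_tx)\psi$ has positive solutions, unique up to scale, that are square integrable at $-\infty$ and at $+\infty$ respectively. Their logarithmic derivatives at $0$, denoted by $u^+(x)$ and $u^-(x)$, are continuous in $x$, and
\begin{equation}\label{weyl}
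\partial u^\pm=V-(u^\pm)^2,\qquad|u^\pm|\le2,\qquad u^+-u^-\ge\eps/5.
\end{equation}
Moreover, $u^+(x)$ and $-u^-(x)$ are the minima, subject to $\psi(0)=1$, of the parts of $Q_x$ over the negative and positive half-lines. This gives the last inequality in \eqref{weyl}. It also shows that $u^+$ and $-u^-$ increase with $V$, and change uniformly little under a uniformly small change of $V$. The bound $|u^\pm|\le2$ holds for any global solution of the Riccati equation with potential at most $3$, since a solution that leaves $[-2,2]$ blows up.

\begin{lemma}\label{potential}
Let $\eps_j=4^{-j}$. There is a uniformly convergent sequence of continuous functions $V_j\colon X\to[-2,1]$ such that $\eps_j/2\le\cE(V_j,\cdot)\le3\eps_j/2$, and such that the associated functions $u_j^\pm$ satisfy $\int|u_j^\pm\mp1|\,d\mu\le1/250$ for every invariant probability measure $\mu$.
\end{lemma}

\begin{proof}
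Take $V_0=1$, so that $u_0^\pm=\pm1$. Given $V_j$, compactness gives an $R$ with $\cE_R(V_j,\cdot)<2\eps_j$.

Consider any continuous $V$ with $-2\le V\le V_j$ and $\cE(V,\cdot)\ge\eps_{j+1}/2$. Its function $u^+$ satisfies $u_j^-+\eps_{j+1}/10\le u^+\le u_j^+$. Where $V=V_j$, the ratio $Z=(u_j^+-u^+)/(u^+-u_j^-)$ obeys $\partial Z=-(u_j^+-u_j^-)Z$, and so decays exponentially. The same argument applies to $u^-$ backwards in time. Hence there is an $R'$, independent of $V$, such that
\begin{equation}\label{relax}
V=V_j\ \text{on }\ph_{[-R',R']}x\quad\Longrightarrow\quad|u^\pm(x)-u_j^\pm(x)|\le2^{-j}/1000.
\end{equation}

For a large $P$, let $\chi_0\colon\R\to[0,1]$ be continuous, equal to $1$ within distance $R+1$ of $P\Z$ and to $0$ beyond distance $R+2$. Apply Proposition \ref{tubes} with $\eta\le1/(4mP)$; here every $O_z$ is a line. Put
\[\chi=\min\Big\{1,\ 2m\sum_i(a_i-\eta)_+\,\chi_0(\tau_i)\Big\}.\]
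Every segment $\ph_{[-P,P]}x$ contains a segment of length $2R$ on which $\chi=1$. Only indices with $a_i(x)>0$ contribute to $\chi$ on $\ph_{[-2P,2P]}x$. So every invariant probability measure gives $\ph_{[-R',R']}\{\chi>0\}$ mass at most $2m(R+R'+3)/P$. We choose $P$ to make this at most $2^{-j}/4000$.

Let $L\ge P$. The function $\lambda\mapsto\cE_L(V_j-\lambda\chi,x)$ is concave and non-increasing. It exceeds $\eps_{j+1}$ at $\lambda=0$ and is negative at $\lambda=2\eps_j$. It therefore equals $\eps_{j+1}$ at a unique $\lambda_0(x)\in(0,2\eps_j)$, which is continuous in $x$. Define
\[\lambda(x)=\min_t\big(\lambda_0(\ph_tx)+|t|/L^2\big),\qquad V_{j+1}=V_j-\lambda\chi.\]
The function $\lambda$ is continuous and $L^{-2}$-Lipschitz along orbits. It is at most $\lambda_0$, with equality at $\ph_tx$ when $t$ attains the minimum, and so somewhere on every orbit. By \eqref{IMS},
\[\eps_{j+1}-1/L-3/L^2\le\cE(V_{j+1},\cdot)\le\eps_{j+1}+1/L,\]
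which gives the required bounds for large $L$. Finally, $0\le V_j-V_{j+1}\le2\eps_j$, and \eqref{relax} gives $\int|u_{j+1}^\pm-u_j^\pm|\,d\mu\le2^{-j}/500$. We sum these estimates over $j$.
\end{proof}

Let $V_\infty=\lim V_j$. Call a function \emph{regular} if it has the form $\kappa*F(\Phi_{k_0},\dots,\Phi_l)$, with $F$ Lipschitz and $\kappa$ smooth and supported in $[-1,1]$. Regular functions are smooth along orbits, and they are dense in $C(X)$ because the $\Phi_k$ separate points. We replace each $V_j$ by a very close regular function, keeping its name. We then have $V_j\to V_\infty$, $|V_j|\le3$, $\eps_j/3\le\cE(V_j,\cdot)<2\eps_j$, and $\pm\int u_j^\pm\,d\mu\ge0.995$ for all $\mu$. Since limits of averages over long orbit segments are invariant measures,
\begin{equation}\label{rate}
\pm\int_0^Tu_j^\pm(\ph_tx)\,dt\ge0.99\,T-C_j\qquad\text{for all }T\ge0,\ x\in X.
\end{equation}
From now on $C_j$ denotes constants that may depend on $j$.

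Choose $T_j>j$ with $\cE_{T_j/4}(V_j,\cdot)<2\eps_j$ and put $h(t)=\tanh(t/T_j)$. Fix a smooth $b\colon\R\to[0,1]$ equal to $1$ on $[-\frac14,\frac14]$ and to $0$ outside $[-\frac12,\frac12]$.

\begin{lemma}\label{bound}
For each $j$ and $z\in X$ there are $\lambda_z\in(0,2\eps_j)$ and a solution of
\[\psi_z''=\big(V_j(\ph_tz)-\lambda_zb(h(t))\big)\psi_z,\qquad e^{-2|t|}\le\psi_z(t)\le C_je^{-0.99|t|},\]
with $\psi_z(0)=1$, such that $\vartheta_z=\psi_z'/\psi_z$ is bounded by $2$. If $L\ge T_j$, $L'\ge0$ and $|V_j(\ph_tz)-V_j(\ph_tz')|\le\delta$ for $|t|\le L+L'$, then
\begin{equation}\label{stable}
|\lambda_z-\lambda_{z'}|+\max_{|t|\le L}|\vartheta_z(t)-\vartheta_{z'}(t)|\le C_j(\delta+e^{-L'}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda_z$ be the infimum of $Q_z(\psi)/\int b(h)\psi^2$ over $H^1(\R)$, where $Q_z$ is formed with $V_j$. It lies in $(0,2\eps_j)$ by the choice of $T_j$. As $Q_z$ is coercive and $b(h)$ is supported in $[-T_j,T_j]$, there is a positive minimiser, which solves the equation. We have $|\vartheta_z|\le2$ as in \eqref{weyl}. Also $\vartheta_z(t)=u_j^+(\ph_tz)$ for $t\le-T_j$ and $\vartheta_z(t)=u_j^-(\ph_tz)$ for $t\ge T_j$. The bounds on $\psi_z$ now follow from \eqref{rate}.

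The difference $w=\vartheta_z-\vartheta_{z'}$ satisfies
\[w'+(\vartheta_z+\vartheta_{z'})w=V_j(\ph_tz)-V_j(\ph_tz')-(\lambda_z-\lambda_{z'})b(h).\]
Integrating forwards from $-L-L'$ and backwards from $L+L'$, and using \eqref{rate}, bounds $w$ as required for $T_j\le|t|\le L$. Integrating across $[-T_j,T_j]$ with a positive integrating factor then bounds $\lambda_z-\lambda_{z'}$, and hence $w$ on that interval.
\end{proof}

In particular, $\lambda_z$ and $\vartheta_z$ are continuous in $z$, and are $C_j$-Lipschitz as $z$ moves along an orbit.

\subsection{The embedding when there are no closed orbits}

\begin{proof}[Proof of Theorem \ref{T2}]
Necessity follows from Theorem \ref{T1}, after cutting off the vector field outside a large ball. We prove sufficiency by replacing the profile $\sech$ of each pulse by the solution in Lemma \ref{bound}.

\medskip\noindent\emph{Step 1: new pulses.}
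For all sufficiently large levels $k$, which are the only ones that we use, choose $j=j(k)\to\infty$ so slowly that $T_j$ and all the constants $C_j$ below are at most $n=n_k$, and $V_j$ involves only maps $\Phi_l$ with $l\le k-3$. Write $q=q_k$. For $|\tau|\le26n$ and $|p|\le1$, put $z=\ph_{-\tau}x$ and
\[F(\tau,p,x)=\cosh\tau\;\psi_z(\tau)\,\big(1,\vartheta_z(\tau)\big)\otimes\Big(1,\frac{\tau}{25n},p,h(\tau),\frac{\lambda_z}{2\eps_j}\Big).\]
We have $\cosh\tau\,\psi_z(\tau)\le C_je^{0.26n}$ and $\log\psi_z(\tau)=\int_0^\tau\vartheta_z$. So by Lemma \ref{bound}, $F$ is continuous, bounded by $q^{-1/2}$, and $q^{-1/2}$-Lipschitz in $(\tau,p)$.

Since $\Phi_k(x)\in\cC$, each of its pulse slots has the form $w(1,\tau/25n,p,\dots)$ with $|\tau|\le25n$ and $|p|\le1$. Let $\Lambda_k^0(x)$ be the vector obtained by replacing each pulse slot by $wF(\tau,p,x)$ and discarding the other slots. The map $\Lambda_k^0$ is continuous. The same replacement, made at $\ph_tx$, turns $A_{k,x}(t)$ into a function $\hat A_{k,x}(t)$ whose slots are
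\begin{equation}\label{ideal}
a\,\psi_z(\tau+t)\big(1,\vartheta_z(\tau+t)\big)\otimes\Big(1,\frac{\tau+t}{25n},p,h(\tau+t),\frac{\lambda_z}{2\eps_j}\Big),
\end{equation}
where $z=\ph_{-\tau}x$ does not depend on $t$. By \eqref{cone}, $|\Lambda_k^0(\ph_tx)-\hat A_{k,x}(t)|\le q^{23}$ for $|t|\le1$. The function $\hat A_{k,x}$ and its first three derivatives are bounded by $C_j$.

Let $\Lambda_k$ be the convolution of $\Lambda_k^0$ with a fixed smooth even kernel of integral $1$, rescaled to have support in $[-q^7,q^7]$. Then $|\partial^i\Lambda_k|\le Cn$ for $i\le2$, and
\begin{equation}\label{smooth}
|\Lambda_k(x)-\hat A_{k,x}(0)|+|\partial\Lambda_k(x)-\hat A_{k,x}'(0)|\le q^{13}.
\end{equation}

\medskip\noindent\emph{Step 2: three properties of $\Lambda_k$.}
First,
\begin{equation}\label{sep}
|\Lambda_k(x)-\Lambda_k(y)|\le r_k\ \Longrightarrow\ \ph_sx\text{ and }y\text{ are $k$-close for some }|s|\le q_k.
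\end{equation}
Indeed, by part 3 of Proposition \ref{levels} and the lower bound on $\psi_z$, some slot of $\hat A_{k,x}(0)$ has first coordinate at least $q/m$. By \eqref{smooth} and \eqref{cone}, the same slot for $y$ is non-zero, has the same code, and has an age that differs by at most $150nmq^3\le q$. So part 3 applies again.

Secondly, if $x$ and $y$ are $l$-close with $l>k$, then
\begin{equation}\label{coarse}
|\partial^i\Lambda_k(x)-\partial^i\Lambda_k(y)|\le Cq_k^{-8}q_l^{20}\qquad\text{for }i=0,1.
\end{equation}
For in this case $|V_j(\ph_tx)-V_j(\ph_ty)|\le C_jq_l^{20}$ for $|t|\le50n_l-1$. When $|\tau|\le25n_k$ and $|t|\le1$ we may therefore apply \eqref{stable} to $\ph_{t-\tau}x$ and $\ph_{t-\tau}y$, with $L=25n_k$ and $L'=20n_l$. Together with \eqref{cone}, this gives $|\Lambda_k^0(\ph_tx)-\Lambda_k^0(\ph_ty)|\le q_k^{-1}q_l^{20}$ for $|t|\le1$, and \eqref{coarse} follows.

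Thirdly, write \eqref{ideal} as $w(Y,\vartheta Y)$, where $w=a\psi_z$ and $Y$ is the last factor. Its derivative is
\[w(\vartheta Y,V_jY)+w\big(Y',\ \vartheta Y'-\lambda_zb(h)Y\big),\qquad Y'=\Big(0,\frac1{25n},0,\frac{1-h^2}{T_j},0\Big).\]
The second bracket is a function of $(\vartheta,Y)$, because $h$ and $\lambda_z/2\eps_j$ are coordinates of $Y$. Its supremum and Lipschitz constant are $O(1/n+1/T_j+\eps_j)$. Let $\mathsf M(x)$ be the linear map that acts on every slot by $(U,U')\mapsto(U',V_\infty(x)U)$. By \eqref{cone} and \eqref{smooth} there are numbers $\eta_k\to0$ such that
\begin{multline}\label{linear}
\big|\partial\Lambda_k(y)-\partial\Lambda_k(x)-\mathsf M(x)(\Lambda_k(y)-\Lambda_k(x))\big|\\
\le\eta_k|\Lambda_k(y)-\Lambda_k(x)|+Cq_k^{13}+Cn_k|V_{j(k)}(y)-V_{j(k)}(x)|.
\end{multline}

\medskip\noindent\emph{Step 3: differentiability.}
No point is fixed, so at each point some regular function has a non-zero derivative along the flow. By compactness there is a finite vector $G_0$ of regular functions such that $\partial G_0$ never vanishes. With $v_0,v_1,v_2$ the standard basis of $\R^3$, let
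\[G=(G_0,G_1),\qquad G_1=\sum_kr_k\Lambda_k\otimes v_{k\bmod3}.\]
The series for $G$, $\partial G$ and $\partial^2G$ converge uniformly.

Given $x\ne y$, let $k$ be the first level with $|\Lambda_k(x)-\Lambda_k(y)|>r_k$. It exists by \eqref{sep} and \eqref{slack}, and it tends to infinity uniformly as $d(x,y)\to0$. The notation $o(\cdot)$ refers to this limit. By \eqref{sep}, $\ph_sx$ and $y$ are $(k-1)$-close for some $|s|\le q_{k-1}$. Put
\[\Xi=\sum_{l=k-1}^{k+1}r_l\big(\Lambda_l(y)-\Lambda_l(x)\big)\otimes v_{l\bmod3},\]
so that $|\Xi|\ge r_k^2=q_{k-1}^{16}$. We split the increments of $G$ and $\partial G$ into three parts.

The levels $l\ge k+2$ contribute $O(n_kr_k^4)=o(|\Xi|)$.

In $G_0$ and the levels $l\le k-2$ we may replace $y$ by $\ph_sx$. By regularity and \eqref{coarse}, the error is $O(q_{k-2}^{-4}q_{k-1}^{20})=O(q_{k-1}^{18})=o(|\Xi|)$. By uniform convergence, the resulting increments are $s\,\partial G(x)+o(|s|)$ and $s\,\partial^2G(x)+o(|s|)$.

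For the three remaining levels we use \eqref{linear}. Since $V_{j(l)}$ involves only levels up to $k-2$, we have $|V_{j(l)}(y)-V_{j(l)}(x)|\le n_l(|s|+q_{k-1}^{20})$. After multiplication by $r_l$, every term on the right of \eqref{linear} is $o(|s|+|\Xi|)$. Altogether,
\begin{align*}
G(y)-G(x)&=s\,\partial G(x)+(0,\Xi)+o(|s|+|\Xi|),\\
\partial G(y)-\partial G(x)&=s\,\partial^2G(x)+(0,\mathsf M(x)\Xi)+o(|s|+|\Xi|).
\end{align*}

Since $|\partial G_0|$ is bounded below, $|G(y)-G(x)|\ge c(|s|+|\Xi|)>0$ for all sufficiently close distinct points, with $c>0$ fixed. Adding finitely many regular functions to $G_0$ separates the remaining pairs and does not affect the argument, so we may assume that $G$ is injective. For the same reason there is a continuous family of linear maps $\mathsf J(x)$ with
\[\mathsf J(x)\,\partial G(x)=\partial^2G(x)\qquad\text{and}\qquad\mathsf J(x)(0,U)=(0,\mathsf M(x)U)\quad\text{for all }U;\]
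let it vanish on the vectors $(U_0,0)$ with $U_0$ orthogonal to $\partial G_0(x)$. Then
\[\partial G(y)-\partial G(x)=\mathsf J(x)\big(G(y)-G(x)\big)+o(|G(y)-G(x)|)\]
uniformly. These are the hypotheses of Whitney's extension theorem \cite{Wh2} for the function $\partial G\circ G^{-1}$ on the compact set $G(X)$. It therefore extends to a $C^1$ vector field, which we may take to have compact support.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
A Lipschitz map of a compact subset of $\R^N$ has finite entropy \cite{KH}, which gives necessity. Conversely, the suspension flow with constant roof $1$ has dimension at most $\dim X+1$, the same entropy, and periods at least $1$. It has no closed orbits if the homeomorphism has no periodic points. Apply Theorem \ref{T1}, or Theorem \ref{T2} with a compactly supported field, and restrict the time-one map to the image of $X\times\{0\}$.
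\end{proof}

\section{Conclusion}

Up to conjugacy, the compact invariant sets of Lipschitz differential equations are characterised by their dimension, entropy and shortest period. In the absence of closed orbits, $C^1$ equations produce exactly the same systems. So the question of whether a flow on an attractor can be written as a finite Lipschitz system does not depend on the way in which the attractor lies in its ambient space.

Several questions remain. We have made no attempt to optimise $N(D)$, and we do not know whether the Menger--N\"obeling value $2D+1$ suffices. Our theorems give invariant sets, and do not assert that $G(X)$ is an attractor. Lemma \ref{notC1} shows that a description of all $C^1$ systems needs further conditions near closed orbits, and it would be interesting to find them. Finally, Theorem \ref{T2} fails for $C^\infty$ equations. Every compact invariant set of such an equation has a measure of maximal entropy, by Newhouse's semicontinuity theorem \cite{Ne}, whereas minimal Cantor systems with finite entropy, and hence their suspensions, need not have one \cite{DS}. We do not know the corresponding characterisation for $C^r$ equations with $1<r\le\infty$.

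\begin{thebibliography}{99}

\bibitem{Ass} P. Assouad, Plongements lipschitziens dans $\R^n$, \emph{Bull. Soc. Math. France} 111 (1983), 429--448.

\bibitem{BLR} A. Bartels, W. L\"uck and H. Reich, Equivariant covers for hyperbolic groups, \emph{Geom. Topol.} 12 (2008), 1799--1882.

\bibitem{Bo} J. Bochi, Genericity of zero Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} 22 (2002), 1667--1696.

\bibitem{DS} T. Downarowicz and J. Serafin, Possible entropy functions, \emph{Israel J. Math.} 135 (2003), 221--250.

\bibitem{EFNT} A. Eden, C. Foias, B. Nicolaenko and R. Temam, \emph{Exponential Attractors for Dissipative Evolution Equations}, Wiley and Masson, 1994.

\bibitem{EKZ} A. Eden, V. Kalantarov and S. Zelik, Counterexamples to the regularity of Ma\~n\'e projections and global attractors, arXiv:1108.0217.

\bibitem{Fil} A. Filtser, Scattering and sparse partitions, and their applications, \emph{Proc. ICALP}, 2020.

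\bibitem{FO} C. Foias and E. Olson, Finite fractal dimension and H\"older--Lipschitz parametrization, \emph{Indiana Univ. Math. J.} 45 (1996), 603--616.

\bibitem{GJT} Y. Gutman, L. Jin and M. Tsukamoto, A Lipschitz refinement of the Bebutov--Kakutani dynamical embedding theorem, \emph{J. Dynam. Differential Equations} 31 (2019), 301--309.

\bibitem{HK} B. R. Hunt and V. Yu. Kaloshin, Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces, \emph{Nonlinearity} 12 (1999), 1263--1275.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{Jo} R. A. Johnson, Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients, \emph{J. Differential Equations} 61 (1986), 54--78.

\bibitem{KR} D. Kasprowski and H. R\"uping, Long and thin covers for flow spaces, arXiv:1502.05001.

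\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Kr} W. Krieger, On entropy and generators of measure-preserving transformations, \emph{Trans. Amer. Math. Soc.} 149 (1970), 453--464.

\bibitem{Lin} E. Lindenstrauss, Mean dimension, small entropy factors and an embedding theorem, \emph{Publ. Math. IH\'ES} 89 (1999), 227--262.

\bibitem{Man} R. Ma\~n\'e, On the dimension of the compact invariant sets of certain non-linear maps, \emph{Lecture Notes in Math.} 898, Springer, 1981, 230--242.

\bibitem{MR} A. Margaris and J. C. Robinson, Embedding properties of sets with finite box-counting dimension, arXiv:1811.03872.

\bibitem{MPX} G. L. Miller, R. Peng and S. C. Xu, Parallel graph decompositions using random shifts, \emph{Proc. SPAA}, 2013, 196--203.

\bibitem{Mil} V. M. Millionshchikov, Proof of the existence of irregular systems of linear differential equations with almost periodic coefficients, \emph{Differ. Uravn.} 4 (1968), 391--396.

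\bibitem{Ne} S. E. Newhouse, Continuity properties of entropy, \emph{Ann. of Math.} 129 (1989), 215--235.

\bibitem{PRS} E. Pinto de Moura, J. C. Robinson and J. J. S\'anchez-Gabites, Embedding of global attractors and their dynamics, \emph{Proc. Amer. Math. Soc.} 139 (2011), 3497--3512.

\bibitem{Rob} J. C. Robinson, Linear embeddings of finite-dimensional subsets of Banach spaces into Euclidean spaces, \emph{Nonlinearity} 22 (2009), 711--728.

\bibitem{RS} J. C. Robinson and J. J. S\'anchez-Gabites, On finite-dimensional global attractors of homeomorphisms, \emph{Bull. Lond. Math. Soc.} 48 (2016), 483--498.

\bibitem{Rom} A. V. Romanov, Finite-dimensional limiting dynamics for dissipative parabolic equations, \emph{Sb. Math.} 191 (2000), 415--429.

\bibitem{RR} S. Roth and Z. Roth, Inequalities for entropy, Hausdorff dimension, and Lipschitz constants, arXiv:1807.01196.

\bibitem{Wh1} H. Whitney, Regular families of curves, \emph{Ann. of Math.} 34 (1933), 244--270.

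\bibitem{Wh2} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, \emph{Trans. Amer. Math. Soc.} 36 (1934), 63--89.

\bibitem{Y} J. A. Yorke, Periods of periodic solutions and the Lipschitz constant, \emph{Proc. Amer. Math. Soc.} 22 (1969), 509--512.

\end{thebibliography}

\end{document}
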